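# One identity for the converging star product on complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Brischle, Emmrich and Waldmann found a subalgebra of the formal Wick-type deformation of $\mathbb{CP}^n$ in which the formal parameter can be given any value $\alpha$. The result is a full matrix algebra for $\alpha=1,\frac12,\frac13,\dots$, and otherwise an algebra structure on all representative functions. We prove this theorem directly from the series defining the star product. Every part follows from one identity, whose proof uses only the Leibniz rule and Euler's identity. As by-products we obtain the associativity of the star product and an intrinsic description of the subalgebra.

## 1. The theorem

Fix $n\ge1$. On $\mathbb C^{n+1}\setminus\{0\}$ put $x=\sum_i\bar z_iz_i$, $\partial_i=\partial/\partial z_i$ and $\bar\partial_i=\partial/\partial\bar z_i$. The letters $\beta,\gamma,\delta$ denote multi-indices. We identify $C=C^\infty(\mathbb{CP}^n)$ with the smooth functions on $\mathbb C^{n+1}\setminus\{0\}$ that are invariant under nonzero scalars.

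For $f,g\in C$ and integers $k,l,r\ge0$ let
$$
P_r^{k,l}(f,g)=x^{r-k-l}\sum_{|\beta|=r}\frac1{\beta!}\,\partial^\beta(x^kf)\;\bar\partial^\beta(x^lg)\ \in C .
$$
In the notation of [1] this is $M_r^{(k,l)}(f,g)/r!$. The star product of [1, §2] and [2, Theorem 4.2] is
$$
f*g=\sum_{r\ge0}\frac{\nu^r}{(1+\nu)(1+2\nu)\cdots(1+r\nu)}\;P_r^{0,0}(f,g),\tag{1}
$$
extended $\mathbb C[[\nu]]$-bilinearly to $C[[\nu]]$. We assume nothing about $*$ beyond this definition.

Let $E_k\subset C$ be the space with basis $\bar z^\beta z^\gamma/x^k$, where $|\beta|=|\gamma|=k$. Its dimension is $\binom{n+k}{k}^2$. Multiplying numerator and denominator by $x$ shows that $E_k\subset E_{k+1}$. The union $E=\bigcup_kE_k$ is the uniformly dense space of representative functions for $U(n+1)$; see §4.2. Put
$$
\nu^{(k)}=\prod_{j=0}^{k-1}(1-j\nu),\qquad
\mathcal U_k=\sum_{j=0}^k\nu^{k-j}\nu^{(j)}E_j,\qquad
\mathcal U=\bigcup_k\mathcal U_k .
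$$
For $\alpha\in\mathbb C$ let $\alpha^{(k)}$ be the value of $\nu^{(k)}$ at $\alpha$, and let
$$
\mathcal I_\alpha=\{\Phi\in\mathcal U:\Phi(\alpha)=0\}.
$$

Finally, given $K\ge1$, let $N=\binom{n+K}{K}$. The $N$ monomials $e_\beta=\sqrt{K!/\beta!}\,z^\beta$ with $|\beta|=K$ are the coordinates of $z^{\otimes K}$ in the standard orthonormal basis of $\operatorname{Sym}^K\mathbb C^{n+1}$. The Berezin–Rawnsley symbol of $A\in M_N(\mathbb C)=\operatorname{End}(\operatorname{Sym}^K\mathbb C^{n+1})$ is
$$
\sigma(A)=\frac{\langle z^{\otimes K},Az^{\otimes K}\rangle}{x^K}=x^{-K}\sum_{\beta,\gamma}\bar e_\beta A_{\beta\gamma}e_\gamma .
$$
Thus $\sigma$ is a linear bijection from $M_N(\mathbb C)$ onto $E_K$.

**Theorem** ([1, Theorems 2 and 3], stated there for real $\alpha\neq0$).

**(a)** $\mathcal U_k\subset\mathcal U_{k+1}$ and $\mathcal U_k*\mathcal U_l\subset\mathcal U_{k+l}$. The space $\mathcal U$ is a $\mathbb C[\nu]$-subalgebra of $(C[[\nu]],*)$, properly contained in $E[\nu]$.

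**(b)** For every $\alpha\in\mathbb C$, the space $\mathcal I_\alpha$ is a two-sided ideal of $\mathcal U$.

**(c)** If $\alpha\notin\{1,\frac12,\frac13,\dots\}$, evaluation at $\alpha$ is an isomorphism from $\mathcal U/\mathcal I_\alpha$ onto the infinite-dimensional space $E$ with the product
$$
f*_\alpha g=\sum_{r=0}^{\min(k,l)}\alpha^r\,\frac{\alpha^{(k+l-r)}}{\alpha^{(k)}\alpha^{(l)}}\,P_r^{k,l}(f,g)\qquad(f\in E_k,\ g\in E_l).\tag{2}
$$

**(d)** If $\alpha=1/K$ with $K$ a positive integer, then
$$
M_N(\mathbb C)\longrightarrow\mathcal U/\mathcal I_\alpha,\qquad A\longmapsto\frac{\nu^{(K)}}{\alpha^{(K)}}\,\sigma(A)\bmod\mathcal I_\alpha
$$
is an isomorphism of algebras.

## 2. Earlier proofs, and what is new

Cahen, Gutt and Rawnsley [3] proved by analytic methods that Berezin's star product converges on representative functions of a compact Hermitian symmetric space. Karabegov [4] treated flag manifolds using spherical Harish-Chandra modules. Balachandran et al. [8] wrote the matrix product on $E_K$ as a finite bidifferential sum. These works start from operator algebras rather than from the series (1).

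The theorem above is due to [1], whose proof has two substantial parts.

1. **A finite product formula on $E$.** It is obtained from the flat Wick product on $\mathbb C^{n+1}\setminus\{0\}$ by conjugating with a formal differential operator $S$ and then applying phase space reduction. The operator $S$ is constructed in [2] by solving a functional equation for its symbol.
2. **A classification of the elements of $\mathcal I_\alpha$.** This is an induction on the filtration degree, with three cases [1, Lemma 6]. The ideal property and the size of the quotients are deduced from it.

The simplest later treatments I know also pass through the flat Wick algebra. Schmitt and Schötz [5, §5.3] rederive the product formula from the transformed Wick product. In [6] they divide the $U(1)$-invariant part of the Weyl algebra by the momentum ideal and obtain the finite-dimensional representations from Fock space. The disc is treated by reduction in [7].

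**The new proof replaces both parts.**

1. Define $\nu^{(m)}$ for negative $m$ as well. Then the product formula at $k=l=0$ is literally the definition (1), and raising $k$ by one multiplies both sides by $1-k\nu$. This removes the Wick algebra, the operator $S$, the reduction and any use of associativity.
2. The same formula with $l=0$ shows that multiplication by an element of $\mathcal U$ preserves polynomials in $\nu$ with *arbitrary smooth* coefficients. The factor theorem then makes $\mathcal I_\alpha$ an ideal for all $\alpha$ at once. Neither the classification nor a Fock representation is needed.

Some ingredients come from [1], and they are reproved here. The recursion (5) below appears there after Theorem 1, as a consistency check on a formula already derived from $S$. That the formula extends to smooth functions is remarked in [1, §5]. The verification of (a) and the final matrix computation are essentially those of [1].

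Section 3 is the whole proof. Section 4 is not used in it. That section recovers the auxiliary results of [1] and [2] that surround the theorem, and adds a characterization of $\mathcal U$ that I have not seen stated elsewhere.

## 3. The proof

Define units $\nu^{(m)}\in\mathbb C[[\nu]]$ for all $m\in\mathbb Z$ by
$$
\nu^{(0)}=1,\qquad\nu^{(m+1)}=(1-m\nu)\,\nu^{(m)}.\tag{3}
$$
For $m\ge0$ these are the polynomials of §1. For negative indices we get $\nu^{(-r)}=\prod_{j=1}^r(1+j\nu)^{-1}$, the factor that occurs in (1).

**Lemma.** *For all $f,g\in C$ and all $k,l\ge0$,*
$$
\big(\nu^{(k)}f\big)*\big(\nu^{(l)}g\big)=\sum_{r\ge0}\nu^r\,\nu^{(k+l-r)}\,P_r^{k,l}(f,g).\tag{4}
$$

*Proof.* Call the right side $R^{k,l}$. By (1), $R^{0,0}=f*g$. By (3) it suffices to show that $R^{k+1,l}=(1-k\nu)R^{k,l}$. The corresponding step in $l$ follows by exchanging the two factors and the roles of $z$ and $\bar z$.

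Put $F=x^kf$ and $G=x^lg$, and let $\epsilon_i$ be the $i$-th unit multi-index. The function $x$ is linear in $z$, and $G$ is homogeneous of degree $l$ in $\bar z$. So the Leibniz rule and Euler's identity give
$$
\partial^\beta(xF)=x\,\partial^\beta F+\sum_i\beta_i\,\bar z_i\,\partial^{\beta-\epsilon_i}F,
\qquad
\sum_i\bar z_i\,\bar\partial^{\gamma+\epsilon_i}G=(l-|\gamma|)\,\bar\partial^\gamma G .
$$
Multiply the first equation by $\bar\partial^\beta G/\beta!$, sum over $|\beta|=r$, and apply the second with $\gamma=\beta-\epsilon_i$. Since $\beta_i/\beta!=1/\gamma!$, this yields
$$
P_r^{k+1,l}=P_r^{k,l}+(l-r+1)\,P_{r-1}^{k,l},\qquad P_{-1}^{k,l}:=0.\tag{5}
$$
Hence the coefficient of $\nu^rP_r^{k,l}$ in $R^{k+1,l}$ is
$$
\nu^{(k+l-r+1)}+(l-r)\,\nu\,\nu^{(k+l-r)}=(1-k\nu)\,\nu^{(k+l-r)},
$$
by (3). ∎

Two facts are immediate from the definition of $P_r^{k,l}$.

- If $f\in E_k$, then $x^kf$ is a polynomial of degree $k$ in $z$, so the sum (4) stops at $r=k$. Likewise, if $g\in E_l$, it stops at $r=l$.
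- If $f\in E_k$ and $g\in E_l$, then $P_r^{k,l}(f,g)\in E_{k+l-r}$ for $r\le\min(k,l)$.

**Proof of (a).** Clearly $\nu\,\mathcal U_k\subset\mathcal U_{k+1}$. The relations $\nu^{(j)}=\nu^{(j+1)}+j\nu\,\nu^{(j)}$ and $E_j\subset E_{j+1}$ give $\mathcal U_k\subset\mathcal U_{k+1}$.

For $f\in E_i$ and $g\in E_j$, formula (4) shows that $(\nu^{(i)}f)*(\nu^{(j)}g)\in\mathcal U_{i+j}$. Multiplying by $\nu^{k-i}\nu^{l-j}$ gives $\mathcal U_k*\mathcal U_l\subset\mathcal U_{k+l}$.

Finally, $\Phi(1)\in E_1$ for every $\Phi\in\mathcal U$, so $\mathcal U\ne E[\nu]$.

**Proof of (b).** Apply (4) with $f\in E_k$, any $g\in C$, and $l=0$. The sum stops at $r=k$, so only the polynomials $\nu^{(k)},\dots,\nu^{(0)}$ occur in it. This and the symmetric argument give
$$
\mathcal U*C[\nu]\subset C[\nu],\qquad C[\nu]*\mathcal U\subset C[\nu].\tag{6}
$$
By the factor theorem, $\mathcal I_\alpha=\mathcal U\cap(\nu-\alpha)C[\nu]$. By (a) and (6), both spaces in this intersection are stable under left and right multiplication by $\mathcal U$. So $\mathcal I_\alpha$ is an ideal.

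**Proof of (c).** For every $\alpha$, evaluation identifies the algebra $\mathcal U/\mathcal I_\alpha$ with the space of values $\sum_k\alpha^{(k)}E_k$. If $\alpha^{(k)}\ne0$, then $f\in E_k$ corresponds to the class of $\nu^{(k)}f/\alpha^{(k)}$. Evaluating (4) at $\alpha$ therefore shows that the induced product is given by (2) whenever $\alpha^{(k)}\alpha^{(l)}\neq0$.

If $\alpha\notin\{1,\frac12,\dots\}$, no $\alpha^{(k)}$ vanishes. The space of values is then $E$, and (c) follows.

**Proof of (d).** For $\alpha=1/K$ we have $\alpha^{(m)}=0$ exactly when $m>K$. So the space of values is $E_K$, and its product is (2) with $k=l=K$. Only the term $r=K$ survives. Since $\alpha^{(K)}=K!\,\alpha^K$, the product is
$$
f*_\alpha g=\frac1{K!}\,P_K^{K,K}(f,g).
$$
For $|\gamma|=|\delta|=K$, the derivative $\partial^\delta e_\gamma$ equals $\sqrt{K!\,\delta!}$ if $\gamma=\delta$ and is zero otherwise. Hence
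$$
\sigma(A)*_\alpha\sigma(B)=x^{-K}\sum_{\beta,\delta,\gamma}\bar e_\beta A_{\beta\delta}B_{\delta\gamma}e_\gamma=\sigma(AB).
$$
Since $\sigma$ is a bijection onto $E_K$, this proves (d). ∎

For $f\in E_k$ and $g\in E_l$, dividing (4) by $\nu^{(k)}\nu^{(l)}$ gives the product formula of [1, Theorem 1]. In particular, $f*g$ is the Taylor series of a rational function of $\nu$, whose value at any $\alpha$ as in (c) is $f*_\alpha g$.

## 4. Complements

### 4.1. Associativity

The associativity of (1) is proved in [2]. We have not used it, and it now follows by interpolation from the matrix algebras, in the spirit of [3].

The associator of three elements of $\mathcal U$ is a polynomial in $\nu$. By (d) it vanishes at every $1/K$, so it is zero. Thus $\mathcal U$ and all its quotients are associative. Since the $\nu^{(k)}$ are units in $\mathbb C[[\nu]]$, the associator also vanishes on $E$.

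At a given point, each coefficient of the associator depends only on finite jets of its three arguments. Under pointwise multiplication, $E$ is a unital $U(n+1)$-invariant algebra. It contains the real and imaginary parts of $z_i\bar z_0/x$ for $1\le i\le n$, and these are local coordinates at $[1:0:\dots:0]$. So $E$ realizes every finite jet at every point, and $*$ is associative on $C[[\nu]]$.

### 4.2. Representative functions

A function is *representative* if its $U(n+1)$-translates span a finite-dimensional space. We prove the standard fact [1, Lemmas 2 and 3] that $E$ is uniformly dense and consists exactly of these functions.

The functions $z_i\bar z_j/x$ are the entries of the orthogonal projection onto $\mathbb Cz$, so they separate points. As $E$ is closed under conjugation, it is dense by the Stone–Weierstrass theorem. Its elements are representative because each $E_k$ is invariant and finite-dimensional.

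Conversely, let $V\subset C$ be invariant and finite-dimensional. Let $H_j$ be the orthogonal complement of $E_{j-1}$ in $E_j$ for the invariant $L^2$ product, with $E_{-1}=0$. Let $\Pi_j$ be the orthogonal projection onto $H_j$.

By transitivity, an equivariant linear map $T:V\to C$ is determined by the functional $v\mapsto(Tv)(o)$, for any fixed point $o$. So these maps form a finite-dimensional space. The nonzero maps $\Pi_j|_V$ are equivariant and linearly independent, so there are only finitely many of them. By density, each $v\in V$ equals the finite sum $\sum_j\Pi_jv$, which lies in $E$.

### 4.3. The elements of $\mathcal I_\alpha$

The classification in [1, Lemma 6] is no longer needed, but it too can be obtained without induction. With $\mathcal U_{-1}=0$, it reads
$$
\mathcal I_\alpha\cap\mathcal U_k=(\nu-\alpha)\,\mathcal U_{k-1}+\sum_{0\le j\le k,\ \alpha^{(j)}=0}\nu^{k-j}\nu^{(j)}E_j .
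$$

For $0\le j\le i$, the quotient $\nu^{(i)}/\nu^{(j)}$ is a polynomial of degree at most $i-j$. Together with (a), this shows that $\mathcal U_k$ consists exactly of the sums
$$
\sum_{j=0}^k\nu^{(j)}h_j,\qquad h_j\in H_j[\nu],\quad\deg h_j\le k-j .
$$
Suppose such a sum vanishes at $\alpha$. Then $\alpha^{(j)}h_j(\alpha)=0$ for each $j$. If $\alpha^{(j)}\ne0$, then $\nu-\alpha$ divides $h_j$. If $\alpha^{(j)}=0$, then $\alpha\neq0$ and $\nu-\alpha$ divides $h_j-(\nu/\alpha)^{k-j}h_j(\alpha)$. This proves "$\subset$", and "$\supset$" is clear.

### 4.4. The algebra $\mathcal U$ is canonical

In [1] the definition of $\mathcal U$ is read off from the denominators of the product formula. One more use of (4) shows that property (6) characterizes it. For a related notion on general Kähler manifolds, see the quantizable functions of Chan, Leung and Li [9].

**Proposition.** *For $\Phi\in C[[\nu]]$ the following are equivalent.*

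1. *$\Phi\in\mathcal U$.*
2. *$\Phi*g$ is a polynomial in $\nu$ for every $g\in E$.*
3. *$\Phi$ is a polynomial in $\nu$, and $\Phi(1/K)\in E_K$ for every $K\ge1$.*

*Proof.* The implication 1⇒2 follows from (6).

2⇒3. The series $\Phi=\Phi*1$ is a polynomial. Apply (4) with $(k,l)=(K,K+1)$ to the coefficients of $\Phi$ and to $g\in E_{K+1}$. This gives the identity of polynomials
$$
\nu^{(K)}\nu^{(K+1)}\,(\Phi*g)=\sum_{r=0}^{K+1}\nu^r\nu^{(2K+1-r)}P_r^{K,K+1}(\Phi,g).
$$
At $\nu=1/K$ the left side vanishes, and on the right only the coefficient with $r=K+1$ is nonzero. Hence $P_{K+1}^{K,K+1}(\Phi(1/K),g)=0$.

Put $F=x^K\Phi(1/K)$. Taking $g=z_i^{K+1}\bar z^\beta/x^{K+1}$ for all $i$ shows that $\partial^\beta F=0$ whenever $|\beta|=K+1$. So for $|\gamma|=K$ the function $\partial^\gamma F$ is antiholomorphic and homogeneous of degree $K$. It extends across $0$ by Hartogs' theorem, and is therefore a homogeneous polynomial of degree $K$ in $\bar z$. Applying Euler's identity $K$ times gives
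$$
F=\sum_{|\gamma|=K}\frac{z^\gamma}{\gamma!}\,\partial^\gamma F .
$$
Thus $\Phi(1/K)\in E_K$.

3⇒1. By Lagrange interpolation, $\Phi\in E[\nu]$. Write $\Phi=\sum_jh_j$ with $h_j\in H_j[\nu]$. The hypothesis says that $h_j(1/K)=0$ for $1\le K<j$. So $\nu^{(j)}$ divides $h_j$, and $\Phi\in\mathcal U$. ∎
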